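# Interference of Quantum Channels with Entangled Environments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the maximum interference visibility of two quantum channels whose environments are local to the two arms but may be correlated. With shared randomness, the maximum is the concave roof of the known value for independent environments. Entanglement of Schmidt number $k$ improves on this by a factor of at most $k$, and this factor is attained. For a $d$-level particle, the largest possible improvement is of order $d$. With unlimited entanglement, no algorithm can tell a maximum visibility near one from a maximum visibility near zero.

## I. Introduction

When a particle passes through two noisy processes in superposition, the fringes depend on how the processes are implemented, and not only on their completely positive (CP) maps. Oi [1] found the largest visibility compatible with two given maps, assuming that the arms have independent environments. Åberg [2] classified the combinations available when both arms act on a common environment, and the two extremes were compared for state preparation in [3].

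Separated arms generally lie between these extremes. They cannot communicate, but their environments may have been correlated beforehand. Such correlations allow a mixture of unitaries to leave the path coherence intact [4], and can increase the information that the particle carries [5]. When the interactions are specified, fringes can also witness entanglement between scatterers [6]. These works do not determine the maximum visibility of given maps in the presence of correlations.

Here we extend the optimisation of [1] to correlated environments. We give a formula for classical correlations, and show that the formula of [1] survives arbitrary entanglement when both maps are extreme. Our main results are the exact worst-case gain as a function of Schmidt number, its order as a function of the particle's dimension, and the uncomputability of the entangled maximum.

## II. Interferometry

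As in [1], the particle enters a Mach-Zehnder interferometer with its internal space $\mathcal H_d$ maximally mixed. All maps are trace preserving, with input and output space $\mathcal H_d$.

The upper and lower arms have finite-dimensional environments E and F, in a joint state $\omega$. A unitary $\mathbb U$ acts on the particle and E if the upper path is taken, and $\mathbb V$ acts on the particle and F otherwise. An empty arm does nothing. This loses no generality, since its evolution could be undone afterwards on its own environment. The maps implemented are

$$\mathcal U(\rho)=\mathrm{Tr}_E[\mathbb U(\rho\otimes\omega_E)\mathbb U^\dagger],\qquad \mathcal V(\rho)=\mathrm{Tr}_F[\mathbb V(\rho\otimes\omega_F)\mathbb V^\dagger].\tag{1}$$

The interference pattern is

$$P_0(\phi)=\tfrac12\left(1+\mathrm{Re}\,e^{-i\phi}z\right),\qquad z=\tfrac1d\mathrm{Tr}\left[\mathbb U^\dagger\mathbb V(\mathbb I\otimes\omega)\right],\tag{2}$$

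and its visibility is $|z|$.

Write $\langle X,Y\rangle=\mathrm{Tr}[X^\dagger Y]/d$. By a Kraus operator of a map we mean a member of any of its Kraus sets. Let $A_{ij}=\langle\upsilon_i,\nu_j\rangle$ for Kraus sets $\{\upsilon_i\}$ of $\mathcal U$ and $\{\nu_j\}$ of $\mathcal V$. For pure product $\omega$, the maximum visibility is [1]

$$v_0(\mathcal U,\mathcal V)=\max_{\upsilon,\nu}|\langle\upsilon,\nu\rangle|=\|A\|,\tag{3}$$

where $\upsilon$ and $\nu$ range over Kraus operators. A common environment raises this to the trace norm $\mathcal F=\|A\|_1$, the Uhlmann fidelity of the two Choi states [2,3].

For $k\ge1$, let $v_k(\mathcal U,\mathcal V)$ be the supremum of $|z|$ over all implementations in which $\omega$ has Schmidt number at most $k$. This means that $\omega$ is a mixture of pure states of Schmidt rank at most $k$ [7]. Thus $v_1$ describes classical correlations. We put $v_\infty=\sup_k v_k$, and abbreviate $v_k(\Lambda,\Lambda)$ to $v_k(\Lambda)$.

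For $v_\infty$ we may take $\omega$ to be a pure state $|\chi\rangle$, by including a purifying system in F. Let $|\Psi_+\rangle$ be a maximally entangled state of the particle and a reference. Then $z$ is the overlap of $\mathbb U|\Psi_+\rangle|\chi\rangle$ and $\mathbb V|\Psi_+\rangle|\chi\rangle$, which purify the Choi states. By Uhlmann's theorem [8],

$$v_0\le v_1\le v_2\le\dots\le v_\infty\le\mathcal F.\tag{4}$$

We use two further facts repeatedly. First, $v_k$ is jointly concave in $(\mathcal U,\mathcal V)$ for $1\le k\le\infty$. A shared classical label can select among several implementations, with the phase of each $\mathbb V$ chosen so that each $z$ is nonnegative.

Second, all Kraus sets of a map span the same space, its Kraus span. Any component of a convex decomposition of the map has its Kraus operators in that span. The same holds for the environment matrix elements of $\mathbb U$ whose input lies in the support of $\omega_E$. Hence, if $\{K_i\}$ and $\{K_j'\}$ span spaces containing the two Kraus spans, then on the supports of $\omega_E$ and $\omega_F$,

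$$\mathbb U=\sum_iK_i\otimes\alpha_i,\qquad \mathbb V=\sum_jK'_j\otimes\beta_j.\tag{5}$$

We set $\alpha_i$ and $\beta_j$ to zero off these supports. For $|\chi\rangle=\sum_i\sigma_i|i\rangle|i\rangle$ in Schmidt form and $\sigma=\mathrm{diag}(\sigma_i)$,

$$z=\sum_{ij}\langle K_i,K_j'\rangle\,\langle\chi|\alpha_i^\dagger\otimes\beta_j|\chi\rangle,\qquad \langle\chi|X\otimes Y|\chi\rangle=\mathrm{Tr}[\sigma X\sigma Y^T].\tag{6}$$

## III. Correlated CP Maps

Consider classical correlations first. A separable $\omega$ is a mixture of pure product states, each of which implements some pair of maps. Together with concavity, this gives

$$v_1(\mathcal U,\mathcal V)=\max\Big\{\sum_lp_l\,v_0(\mathcal U_l,\mathcal V_l)\;:\;\sum_lp_l\,(\mathcal U_l,\mathcal V_l)=(\mathcal U,\mathcal V)\Big\}.\tag{7}$$

The maximum exists by compactness and Carathéodory's theorem. In particular, suppose that every Kraus operator $K$ of every component of $\Lambda$ has $\langle K,K\rangle\le\kappa$. Then $v_1(\Lambda)\le\kappa$ by the Cauchy-Schwarz inequality.

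How far below the common-environment value can $v_1$ lie? We claim that

$$\mathcal F(\mathcal U,\mathcal V)\le\lfloor\sqrt2\,d\rfloor\;v_1(\mathcal U,\mathcal V),\qquad v_1(\Lambda)\ge\frac1d.\tag{8}$$

The proof adapts Choi's rank bound for extreme maps [9]. Use the singular value decomposition of $A$ to choose Kraus sets, padded with zeros, for which $\sum_i\langle\upsilon_i,\nu_i\rangle=\mathcal F$. Regard $\upsilon_i\oplus\nu_i$ as a vector and form

$$G=\sum_i|\upsilon_i\oplus\nu_i\rangle\langle\upsilon_i\oplus\nu_i|.$$

Any positive matrix on this space determines two CP maps through its diagonal blocks. Its off-diagonal block determines the number $\zeta(G)=\sum_i\langle\upsilon_i,\nu_i\rangle$, which is linear in $G$.

Trace preservation of both maps imposes $2d^2$ real linear equations, which define a compact convex set of positive matrices. An extreme point of rank $r$ has $r^2\le2d^2$. Otherwise some nonzero Hermitian perturbation on its support would preserve all the equations.

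Decompose $G=\sum_lp_lG_l$ into extreme points. Each $\zeta(G_l)$ is a sum of at most $\lfloor\sqrt2d\rfloor$ overlaps of Kraus operators, and each overlap has modulus at most $v_0(\mathcal U_l,\mathcal V_l)$. Equation (7) gives the first inequality.

For a single map there are only $d^2$ equations, so $\Lambda$ is a mixture of maps with at most $d$ Kraus operators. Each has a Kraus operator with $\langle K,K\rangle\ge1/d$. This proves the second inequality.

Next we bound the gain from a given amount of entanglement:

$$v_k(\mathcal U,\mathcal V)\le k\,v_1(\mathcal U,\mathcal V).\tag{9}$$

Since $v_1$ is concave, it suffices to treat a pure state $|\chi\rangle=\sum_{i=1}^k\sigma_i|i\rangle|i\rangle$. For a sign vector $s\in\{\pm1\}^k$, define the unit vectors

$$|\psi_s\rangle=\sum_is_i\sigma_i|i\rangle,\qquad |u_s\rangle=\frac1{\sqrt k}\sum_is_i|i\rangle .$$

Let $\mathcal U_s$ and $\mathcal V_s$ be the maps obtained from $\mathbb U$ and $\mathbb V$ with the environment in state $|\psi_s\rangle$. Their averages over $s$ are $\mathcal U$ and $\mathcal V$.

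The operators $\upsilon=\langle u_{s'}|\mathbb U|\psi_s\rangle$ and $\nu=\langle u_s|\mathbb V|\psi_{s'}\rangle$ are Kraus operators of $\mathcal U_s$ and $\mathcal V_{s'}$. Averaging over independent uniform $s$ and $s'$ gives

$$\mathbb E\,\langle\upsilon,\nu\rangle=\frac1k\sum_{ij}\sigma_i\sigma_j\big\langle\,\langle j|\mathbb U|i\rangle,\ \langle i|\mathbb V|j\rangle\,\big\rangle=\frac zk.$$

Hence $|z|\le k\,\mathbb E\,v_0(\mathcal U_s,\mathcal V_{s'})\le k\,v_1(\mathcal U,\mathcal V)$, which is Eq. (9).

For some maps no correlation helps. If $\mathcal U$ and $\mathcal V$ are both extreme, then

$$v_\infty(\mathcal U,\mathcal V)=v_0(\mathcal U,\mathcal V)=\|A\|.\tag{10}$$

To see this, use linearly independent Kraus sets in Eq. (5). Extremality means that the products $\upsilon_i^\dagger\upsilon_j$ are linearly independent [9]. Unitarity of $\mathbb U$ then forces $\alpha_i^\dagger\alpha_j=\delta_{ij}\mathbb I$ on the support of $\omega_E$, so that $\sum_i\alpha_i\alpha_i^\dagger\le\mathbb I$. The same holds for the $\beta_j$.

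By Eq. (6), $z=\sum_{ij}A_{ij}\langle\beta_j^\dagger\chi|\alpha_i^\dagger\chi\rangle$. In each of the two families of vectors the squared norms sum to at most one, so $|z|\le\|A\|$. For example, the map that resets the particle to a fixed pure state has $v_\infty=1/d$ and $\mathcal F=1$, and attains the second bound in Eq. (8).

At the other end, Eq. (7) shows that $v_1(\Lambda)=1$ exactly for the mixtures of unitaries considered in [4]. With entanglement, $|z|=1$ is reached exactly when $\Lambda$ is catalytic [10,11], meaning that some implementation returns E to its initial state for every input. Indeed, that condition says that $\mathbb U|\Psi_+\rangle|\chi\rangle$ and $|\Psi_+\rangle|\chi\rangle$ agree on the reference and E. This holds precisely when they are related by a unitary $\mathbb V$ on the particle and F.

Catalytic maps need not be mixtures of unitaries [11], so entanglement sometimes helps. We now find by how much.

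## IV. Dephasing Maps

Let $W_1,\dots,W_d$ be a unitary 2-design on $\mathbb C^m$. That is, averages over these matrices equal Haar averages for polynomials of degree $(1,1)$ or $(2,2)$ in $(W,\overline W)$. For $m=2^q$ we may use the Clifford group on $q$ qubits [12]. Consider the dephasing map

$$\Lambda(|x\rangle\langle y|)=\frac1m\mathrm{Tr}[W_xW_y^\dagger]\;|x\rangle\langle y|,\tag{11}$$

which is of the factorizable type studied in [13]. Its maximum visibilities can be found exactly:

$$v_0(\Lambda)=\frac1{m^2},\qquad v_k(\Lambda)=\frac km\quad(1\le k\le m).\tag{12}$$

Thus Eq. (9) is sharp for every $k$. Each shared ebit doubles the best visibility until it reaches one.

The Kraus span of $\Lambda$ consists of the operators $K_B=\sum_x\mathrm{Tr}[BW_x]\,|x\rangle\langle x|$, with

$$\langle K_B,K_{B'}\rangle=\frac1m\mathrm{Tr}[B^\dagger B'].$$

Taking $B$ to run over the matrix units divided by $\sqrt m$ gives an orthogonal Kraus set, so $v_0=1/m^2$.

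Now let $\{K_{B_l}\}$ be a Kraus set of any component of $\Lambda$. Trace preservation says that

$$g(W)=\sum_l|\mathrm{Tr}[B_lW]|^2-1$$

vanishes on the design. The Haar average of $g^2$ is therefore zero, and $g$ vanishes on every unitary. It follows that $\|B_l\|_1\le1$, and so $\langle K_{B_l},K_{B_l}\rangle\le1/m$. Hence $v_1\le1/m$, and $v_k\le k/m$ by Eq. (9).

To attain this value, take

$$\mathbb U=\sum_x|x\rangle\langle x|\otimes W_x,\qquad\mathbb V=\sum_x|x\rangle\langle x|\otimes W_x^T.$$

Let $\omega$ be the uniform mixture of the states $k^{-1/2}\sum_{i\in S}|i\rangle|i\rangle$ over all $k$-element subsets $S$ of $\{1,\dots,m\}$. Both marginals are maximally mixed, so both arms implement $\Lambda$. With $P_S$ the projector onto $S$, each of these states gives

$$z=\frac1{kd}\sum_x\mathrm{Tr}[P_SW_x^\dagger P_SW_x]=\frac1k\cdot\frac{k^2}m=\frac km.$$

Consequently, once both arms are known to implement Eq. (11), a visibility $v$ certifies Schmidt number at least $mv$, whatever the local interactions are.

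## V. Maximally Enhanced CP Maps

The example above needs a large particle. How great can the gain be for given $d$? Equations (4) and (8) limit $v_\infty/v_1$ to $\sqrt2\,d$, and we now show that this order is correct. For every $0<\epsilon<1$ and all sufficiently large $d$, there is a map $\Lambda$ on $\mathcal H_d$ with

$$v_\infty(\Lambda)\ge1-\epsilon,\qquad v_1(\Lambda)\le\frac9{\epsilon d}.\tag{13}$$

Entanglement can therefore lift the visibility from the order of the universal minimum $1/d$ to nearly one.

We use anticommuting environment operators, as in the known dilations of real dephasing maps [11,13,14]. The additional step is to make trace preservation enforce all the anticommutation relations among $N$ operators, using only $O(N)$ levels of the particle.

Let $N=n^2$, let $e_1,\dots,e_N$ be the matrix units on $\mathbb C^n$, and put $|\Omega\rangle=\sum_{a=1}^n|aa\rangle$. Note that $\sum_je_j\otimes e_j=|\Omega\rangle\langle\Omega|$. For an integer $t\ge1$ and $d\ge(t+2)N+3$, write

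$$\mathcal H_d=S\oplus T_1\oplus T_2\oplus R,\qquad S=\mathbb C^N\otimes\mathbb C^t,$$

where $T_1$ and $T_2$ are copies of $\mathbb C^n\otimes\mathbb C^n$, and $R$ contains orthonormal vectors $|r_0\rangle,|r_1\rangle,|r_2\rangle$. Let $P_1$ project onto $T_1\oplus R$ and $P_2$ onto $T_2$.

Define operators from $T_1\oplus T_2$ to $T_1\oplus T_2\oplus\mathbb C|r_0\rangle$ by

$$L_j=\begin{pmatrix}e_j^\dagger\otimes\mathbb I&\mathbb I\otimes e_j\\ \mathbb I\otimes e_j^\dagger&e_j\otimes\mathbb I\\ \delta_{j1}\langle\Omega|&-2\delta_{j1}\langle\Omega|\end{pmatrix}.$$

Their products have the off-diagonal block

$$(L_i^\dagger L_j)_{T_1T_2}=e_i\otimes e_j+e_j\otimes e_i-2\delta_{i1}\delta_{j1}|\Omega\rangle\langle\Omega|.\tag{14}$$

Choose $\eta>0$ with $\eta\sum_j(\mathrm{Tr}\,L_j^\dagger L_j)^{1/2}\le1/2$. Let $K_j$ act as $|j\rangle\langle j|\otimes\mathbb I_t$ on $S$, as $\eta L_j$ on $T_1\oplus T_2$, and as zero on $R$.

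Take Hermitian matrices $\gamma_1,\dots,\gamma_N$ on some $\mathbb C^m$ with $\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}\mathbb I$, and set

$$X=\sum_jK_j\otimes\gamma_j.$$

This is a contraction, and it is unitary on $S\otimes\mathbb C^m$. By Eq. (14), the $T_1T_2$ block of $X^\dagger X$ is

$$\eta^2\Big(\sum_{ij}e_i\otimes e_j\otimes(\gamma_i\gamma_j+\gamma_j\gamma_i)-2|\Omega\rangle\langle\Omega|\otimes\mathbb I\Big)=0.$$

Hence $Y=(\mathbb I-X^\dagger X)^{1/2}$ vanishes on $S\otimes\mathbb C^m$ and commutes with $P_1$ and $P_2$.

Let E be $\mathbb C^m\oplus(\mathcal H_d\otimes\mathbb C^m)$. For $\xi\in\mathcal H_d\otimes\mathbb C^m$, define

$$\mathbb U\xi=X\xi+|r_1\rangle\otimes[P_1Y\xi]+|r_2\rangle\otimes[P_2Y\xi],$$

where the brackets place a vector in the second summand of E. This is an isometry, and we extend it to a unitary. With the environment maximally mixed on $\mathbb C^m$, the relation $\mathrm{Tr}[\gamma_i\gamma_j]=m\delta_{ij}$ shows that it implements

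$$\Lambda(\rho)=\sum_jK_j\rho K_j^\dagger+\sum_{s=1}^2\mathrm{Tr}\Big[\rho\,P_s\Big(\mathbb I-\sum_jK_j^\dagger K_j\Big)P_s\Big]\,|r_s\rangle\langle r_s|.\tag{15}$$

The transposes $\gamma_j^T$ obey the same relations, so using them in the lower arm implements the same map. Place the two copies of $\mathbb C^m$ in a maximally entangled state. The bracketed terms do not contribute to $z$, and Eq. (6) gives

$$v_\infty(\Lambda)\ge z=\sum_j\langle K_j,K_j\rangle\ge\frac{tN}d.\tag{16}$$

Now consider any component of $\Lambda$. Its Kraus operators have the form

$$Q_l=\sum_jc_{lj}K_j+|r_1\rangle\langle x_l|+|r_2\rangle\langle y_l|,$$

with $x_l\in T_1\oplus R$ and $y_l\in T_2$. The three terms have orthogonal ranges. With $M_{ij}=\sum_l\bar c_{li}c_{lj}$, trace preservation therefore reads

$$\sum_{ij}M_{ij}K_i^\dagger K_j+\sum_l|x_l\rangle\langle x_l|+\sum_l|y_l\rangle\langle y_l|=\mathbb I.$$

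This gives $\|x_l\|,\|y_l\|\le1$, and its restriction to $S$ gives $M_{jj}=1$. By Eq. (14), its $T_1T_2$ block gives

$$\sum_{ij}(M_{ij}+M_{ji})\,e_i\otimes e_j=2\sum_je_j\otimes e_j.$$

Thus $M+M^T=2\mathbb I$. Since $M^T\ge0$, we have $M\le2\mathbb I$, and so $\sum_j|c_{lj}|^2\le2$ for every $l$. It follows that

$$\mathrm{Tr}[Q_l^\dagger Q_l]\le2t+2\eta^2\sum_j\mathrm{Tr}[L_j^\dagger L_j]+2\le2t+3,$$

and therefore

$$v_1(\Lambda)\le\frac{2t+3}d.\tag{17}$$

Fix $t$ and take $n$ as large as $d$ allows. Then $tN/d\to t/(t+2)$ as $d\to\infty$, and the choice $t=\lceil2/\epsilon\rceil$ proves Eq. (13). The choice $t=2$, together with Eq. (8), gives

$$\Big(\frac1{14}-o(1)\Big)d\;\le\;\sup_{\mathcal U,\mathcal V}\frac{v_\infty(\mathcal U,\mathcal V)}{v_1(\mathcal U,\mathcal V)}\;\le\;\sqrt2\,d,\tag{18}$$

where the supremum is over pairs with $v_1>0$.

## VI. Uncomputability

One might hope for a formula for $v_\infty$ like Eq. (3) or Eq. (7). No computable formula exists, even as a rough approximation. Fix $0<\epsilon<1/2$. We show that *no algorithm, given a dephasing map $\Lambda$ with rational complex entries, can distinguish*

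$$v_\infty(\Lambda)\ge1-\epsilon\qquad\text{from}\qquad v_\infty(\Lambda)\le\epsilon.\tag{19}$$

We use two results on two-player games. A game has a rational distribution $\pi$ on question pairs $(x,y)$, and a set of winning answers $(a,b)$ for each pair. Its entangled value $\mathrm{val}^*$ is the supremum of the winning probability over finite-dimensional quantum strategies.

The first result is $\mathrm{MIP}^*=\mathrm{RE}$ [15], in the form with perfect oracularizable strategies (see also [16]). It provides an algorithm that converts a Turing machine into a game with the following properties.

- If the machine does not halt, then $\mathrm{val}^*\le1/2$.
- If it halts, there are projective measurements $\{P^x_a\}$ and $\{Q^y_b\}$ on one space $\mathbb C^m$ such that, whenever $\pi(x,y)>0$, all $P^x_a$ and $Q^y_b$ commute, and $P^x_aQ^y_b=0$ for losing answers.

The second result is parallel repetition [17]. If a game has $\mathrm{val}^*=1-g$ and answers of length $\ell$, then winning $n\ge2$ parallel copies has entangled value at most $c\,\ell\,g^{-17}n^{-1/4}\log n$, with $c$ universal.

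Tensor products preserve the measurements of the halting case. We may therefore fix a rational $0<\delta\le\epsilon/2$ and assume that $\mathrm{val}^*\le\delta^2$ in the non-halting case.

We encode the game by events and contexts, in the manner of [18]. An *event* is a winning quadruple $j=(x,y,a,b)$ with $\pi(x,y)>0$. Let $J$ be the number of events. The *contexts* are the following sets of events:

1. For each question pair, the set $h_{xy}$ of all its events.
2. For any two question pairs $(x,y)$ and $(x,y')$ and any answer $a$, the events $(x,y,a,\cdot)$ together with the events $(x,y',a',\cdot)$ with $a'\ne a$.
3. The analogues of the second kind with the players exchanged.

Suppose that positive operators $\mu_j$ sum to the identity in every context. Subtracting the equations for contexts of the first two kinds shows that $\mu^x_a=\sum_b\mu_{xyab}$ does not depend on $y$. Likewise $\tilde\mu^y_b=\sum_a\mu_{xyab}$ does not depend on $x$. Both families are measurements.

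Let $\mathcal P$ be the rational polytope of vectors $p\ge0$ that sum to one in every context.

Give the particle a basis $|h,s,u\rangle$, where $h$ is a context, $s\in\{\pm1,\pm i\}^J$, and $u$ is a multiplicity label. Choose the multiplicities so that the fraction $w_h$ of basis states with context $h$ is

$$w=(1-\delta)\,\pi+\delta\cdot(\text{uniform distribution on contexts}),$$

where $\pi$ is placed on the contexts $h_{xy}$. Define

$$D_j=\sum_{h\ni j}\sum_{s,u}s_j\,|h,s,u\rangle\langle h,s,u|,\qquad \Lambda_p(\rho)=\sum_jp_j\,D_j\rho D_j^\dagger.\tag{20}$$

For $p\in\mathcal P$ this is a trace-preserving dephasing map. Also $\langle D_i,D_j\rangle=\delta_{ij}\sum_{h\ni j}w_h$. Hence any implementation with $\mathbb U=\sum_jD_j\otimes\alpha_j$ and $\mathbb V=\sum_jD_j\otimes\beta_j$ has

$$z=\sum_hw_h\sum_{j\in h}\langle\chi|\alpha_j^\dagger\otimes\beta_j|\chi\rangle.\tag{21}$$

*Suppose that the machine halts.* The projectors $\Pi_j=P^x_aQ^y_b$ sum to the identity in every context, so $p^*_j=\mathrm{Tr}[\Pi_j]/m$ defines a point of $\mathcal P$. For any signs $\tau_j=\pm1$, the choices $\alpha_j=\tau_j\Pi_j$ and $\beta_j=\tau_j\Pi_j^T$ make $\mathbb U$ and $\mathbb V$ unitary. With a maximally entangled state, Eq. (21) gives $z=1$. Averaging over shared random signs turns both maps into $\Lambda_{p^*}$, so

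$$v_\infty(\Lambda_{p^*})=1.\tag{22}$$

*Suppose that the machine does not halt.* Take any $p\in\mathcal P$ and any implementation of $\Lambda_p$ in both arms, with a pure environment state. By Eq. (5) it has the form used in Eq. (21).

For every $h$ and $s$, the operator $\sum_{j\in h}s_j\alpha_j$ is an isometry on the support of $\omega_E$. The functions $\bar s_is_j$ with $i\ne j$, together with the constant function, are orthonormal. On this support, therefore,

$$\sum_{j\in h}\alpha_j^\dagger\alpha_j=\mathbb I,\qquad \alpha_i^\dagger\alpha_j=0\quad(i\ne j\text{ in }h).\tag{23}$$

Put $\mu_j=\alpha_j^\dagger\alpha_j$, and let $R_j$ project onto the range of $\alpha_j$. Within a context the $R_j$ are mutually orthogonal, so $\sum_{j\in h}\mathrm{Tr}[(R_j\sigma R_j)^2]\le\mathrm{Tr}\,\sigma^2=1$. The Cauchy-Schwarz inequality gives

$$\sum_{j\in h}\mathrm{Tr}[\alpha_j\sigma\alpha_j^\dagger\sigma]=\sum_{j\in h}\mathrm{Tr}[\alpha_j\sigma\alpha_j^\dagger\,R_j\sigma R_j]\le\Big(\sum_{j\in h}\mathrm{Tr}[\sigma\mu_j\sigma\mu_j]\Big)^{1/2}.\tag{24}$$

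The right side is at most one for every context.

For $j=(x,y,a,b)$ we have $\mu_j\le\mu^x_a$ and $\mu_j\le\tilde\mu^y_b$, so

$$\mathrm{Tr}[\sigma\mu_j\sigma\mu_j]\le\mathrm{Tr}[\sigma\mu^x_a\sigma\tilde\mu^y_b].$$

By Eq. (6), the right side is the probability of answers $(a,b)$ for players who share $|\chi\rangle$ and measure $\mu^x_a$ and $(\tilde\mu^y_b)^T$. Summed over winning answers and averaged over $\pi$, it is at most $\delta^2$. Concavity of the square root now yields

$$\sum_hw_h\sum_{j\in h}\mathrm{Tr}[\alpha_j\sigma\alpha_j^\dagger\sigma]\le(1-\delta)\delta+\delta\le2\delta.\tag{25}$$

The same bound holds for the $\beta_j$. Writing out matrix elements in the Schmidt bases,

$$|\langle\chi|\alpha^\dagger\otimes\beta|\chi\rangle|\le\sum_{il}\sigma_i\sigma_l\,|\alpha_{li}|\,|\beta_{il}|\le\tfrac12\left(\mathrm{Tr}[\alpha\sigma\alpha^\dagger\sigma]+\mathrm{Tr}[\beta\sigma\beta^\dagger\sigma]\right).$$

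Equations (21) and (25) therefore give

$$v_\infty(\Lambda_p)\le2\delta\le\epsilon\qquad\text{for every }p\in\mathcal P.\tag{26}$$

It remains to deal with the fact that $p^*$ is unknown. If $\mathcal P$ is empty, the machine does not halt. Otherwise compute its $L$ vertices, set $H=\lceil L/\delta\rceil$, and list all convex combinations of the vertices whose weights are multiples of $1/H$.

In the halting case, let $\lambda_l$ be vertex weights for $p^*$. Rounding each $(1-\delta)\lambda_l$ up to a multiple of $1/H$ leaves a total of at most one. Hence some listed point equals $(1-\delta)p^*+\delta p'$ with $p'\in\mathcal P$. By concavity and Eq. (22), its map has $v_\infty\ge1-\epsilon$.

Now run a supposed algorithm for Eq. (19) on all the listed maps in parallel. If the machine halts, at least one run reports high visibility. If it does not, every run reports low visibility. This would decide the halting problem, which proves the claim.

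By contrast, each $v_k$ with $k$ finite is computable. For a pure state of Schmidt rank $k$, only a subspace of dimension $(d^2+1)k$ of each environment is involved. Carathéodory's theorem bounds the number of pure states needed in $\omega$. So $v_k$ is a maximum over an explicit compact semialgebraic set, and Tarski's decision procedure applies [19].

It follows from Eq. (19) that no computable function $k(d)$ guarantees even $v_{k(d)}\ge v_\infty/2$ for all maps on $\mathcal H_d$.

## VII. Conclusion

The maximum visibility of two CP maps depends strongly on what their environments share. Classical correlations give the concave roof of the independent value. Schmidt number $k$ multiplies this by at most $k$, and the total gain is at most of order $d$. Both limits are reached. The value with unlimited entanglement cannot be computed, nor can the entanglement needed to approach it be computably bounded.

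These statements concern exactly specified maps. Mixing a fraction $\delta$ of the identity map into both arms already gives $v_1\ge\delta$, so large gains require correspondingly precise processes. The best constant in Eq. (18) remains open.
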